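\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Density Criteria for the Existence of\\ Semi-Regular Gabor Frames in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Gabor systems in $L^2(\R^d)$ whose modulations run through $\Z^d$ and whose translations run through an arbitrary separated set $Y\subset\R^d$. We prove that some compactly supported window generates a frame whenever the lower Beurling density of $Y$ exceeds $1$, and a Riesz sequence whenever the upper density is below $1$. This converse to the density theorem was known for $d=1$ and for lattices. The proof combines a greedy matching of bounded range with a choice of weights that makes the associated matrices diagonally dominant. If $Y$ does not concentrate modulo $\Z^d$, the window can be taken smooth, and the density conditions are then also necessary. This covers arbitrary subsets of irrational lattices and of aperiodic cut-and-project sets. Finally, for $d=2$ we give one explicit window that works for all $Y$ at once, by realizing the Bargmann-Fock space as a shift-invariant space in two real variables.
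\end{abstract}

\section{Introduction}

Which point sets can carry a stable Gabor expansion is one of the oldest questions of time-frequency analysis; see \cite{Heil} for its history. For a window $g\in L^2(\R^d)$, let
\[
(\pi(y,\xi)g)(u)=e^{2\pi i\xi\cdot u}g(u-y),\qquad (y,\xi)\in\R^{2d}.
\]
The system $\{\pi(\lambda)g\}_{\lambda\in\Lambda}$ is a \emph{frame} if $\sum_\lambda|\langle f,\pi(\lambda)g\rangle|^2\asymp\|f\|^2$ for $f\in L^2(\R^d)$. It is a \emph{Riesz sequence} if $\|\sum_\lambda c_\lambda\pi(\lambda)g\|\asymp\|c\|$ for $c\in\ell^2(\Lambda)$. By the density theorem \cite{RS,CDH,Heil}, a frame must satisfy $D^-(\Lambda)\ge1$ and a Riesz sequence $D^+(\Lambda)\le1$, where $D^\pm$ are the Beurling densities. For Schwartz windows both inequalities are strict \cite{AFK,GOR}. The \emph{existence problem} asks for the converse: if $D^-(\Lambda)>1$, does some window generate a frame over $\Lambda$?

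For lattices the answer is known. Han and Wang \cite{HW} treated separable lattices and Bekka \cite{Bekka} all lattices. Schwartz windows exist for non-rational lattices \cite{JL} and for rational ones satisfying an arithmetic condition \cite{ETV}. De Dios Pont, Liehr, and Taylor \cite{DLT} found lattices of density greater than $1$ without a Schwartz window. Caragea, Kolountzakis, and Pfander \cite{CKP} then proved that the condition of \cite{ETV} is necessary, and constructed windows in $C_c^\infty$ for all separable lattices satisfying it, extending \cite{PRW}.

Much less is known beyond lattices. For $d=1$ the Gaussian solves the problem for all separated sets, by the work of Lyubarskii, Seip, and Wallst\'en \cite{Lyu,Seip,SW}. For $d\ge2$, Kreisel \cite{Kreisel} obtained multi-window frames over quasicrystals. Liu, Ma, and Zheng \cite{LMZ} reached the critical density for repetitive aperiodic sets of finite local complexity, but they let the window vary with the point.

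The most studied non-lattice systems are the \emph{semi-regular} ones,
\[
\G(g,Y)=\{\pi(y,k)g:\ y\in Y,\ k\in\Z^d\},\qquad Y\subset\R^d,
\]
whose frame property is equivalent to a sampling theorem in a shift-invariant space. For $d=1$, Gr\"ochenig, Romero, and St\"ockler \cite{GRS} showed that $D^-(Y)>1$ suffices for every totally positive window of Gaussian type. For $d=2$, Romero, Ulanovskii, and Zlotnikov \cite{RUZ} obtained Gaussian frames for special sets $Y$ lying on parallel lines. For a general $Y$ in dimension $d\ge2$, we are not aware of any earlier condition on $D^-(Y)$, however strong, that guarantees a window. We solve the existence problem for semi-regular systems in every dimension, away from the critical density.

\subsection{Compactly supported windows}

Our first goal is to construct a window for an arbitrary separated set $Y$. The constructions in \cite{HW,PRW,CKP} use windows whose support packs by $\Z^d$, so that the frame operator is a multiplication operator. We will see in \S\ref{sec:examples} that this is impossible for general $Y$. Overlaps must therefore be allowed, and we arrange them so that the resulting linear systems are nearly triangular.

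To do so, we list all displacements in order of length and match $\Z^d$ into $Y$ greedily. This is the stable matching of Gale and Shapley \cite{GS}, used for point processes by Holroyd and Peres \cite{HP}. Matchings of bounded range can also be obtained from Hall's theorem, as in \cite{Lacz}, but we need the greedy one, because its rule does not depend on $Y$ and can be written into a window. We prove that a density gap forces it to have bounded range. We then give the displacements weights that make the matched entries dominant. Forcing one term of a determinant to dominate is a familiar device for finite matrices, for instance in the construction of superregular matrices \cite{ANP}. Here we need bounds for infinite matrices that are uniform in $Y$.

\subsection{Smooth windows and a window for all sets}

Our second goal is to improve the window in two ways. By \cite{DLT} it cannot always be both continuous and compactly supported. We show that it can be smoothed when $Y$ is spread out modulo $\Z^d$. The jumps are placed on hypersurfaces in general position, an idea that we take from Lindenstrauss's construction of sets with small boundary \cite{Lind}.

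One may also ask for a window that does not depend on $Y$. We find one for $d=2$. Dividing by the phase of the Weierstrass $\sigma$-function, a singular gauge transformation of the kind used in the physics of Landau levels, turns the Weyl shifts of the Bargmann-Fock space into ordinary translations.

\textit{Notation.} We write $|\cdot|_\infty$ for the maximum norm, $\|\cdot\|$ for $L^2$- and $\ell^2$-norms, and $\T^d=\R^d/\Z^d$. A set is \emph{$s$-separated} if $|y-y'|_\infty\ge s$ for any two of its points, and \emph{separated} if this holds for some $s>0$. A \emph{cube of side $R$} is a translate of $[0,R)^d$. A \emph{discrete cube} is the intersection of $\Z^d$ with a cube of integer side. We put $B(x,r)=\{z\in\Z^d:|z-x|_\infty\le r\}$. The integer part $\lfloor\cdot\rfloor$ acts coordinatewise.

\section{Contributions}

\subsection{A converse to the density theorem}

Our windows serve whole collections of sets, so we measure density uniformly over a collection. The upper density below is the class density of \cite{VAB}.

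\begin{definition}
For a non-empty collection $\LL$ of subsets of $\R^d$, let
\[
D^-(\LL)=\liminf_{R\to\infty}\ \inf_{Y,Q}\frac{\#(Y\cap Q)}{R^d},\qquad
D^+(\LL)=\limsup_{R\to\infty}\ \sup_{Y,Q}\frac{\#(Y\cap Q)}{R^d},
\]
where $Y$ ranges over $\LL$ and $Q$ over the cubes of side $R$.
\end{definition}

For $\LL=\{Y\}$ these are the Beurling densities $D^\pm(Y)$, which equal $D^\pm(Y\times\Z^d)$. Our first main result is the following.

\begin{thm}[Existence of a window]\label{thm:exist}
Let $d\ge1$ and $s>0$, and let $\LL$ be a collection of $s$-separated subsets of $\R^d$.
\begin{enumerate}[(i)]
\item If $D^-(\LL)>1$, there is a non-negative compactly supported step function $g$ such that $\G(g,Y)$ is a frame for $L^2(\R^d)$ for every $Y\in\LL$.
\item If $D^+(\LL)<1$, there is a non-negative compactly supported step function $g$ such that $\G(g,Y)$ is a Riesz sequence for every $Y\in\LL$.
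\end{enumerate}
In both cases the bounds are independent of $Y\in\LL$.
\end{thm}

By the density theorem, the constant $1$ is optimal in both parts. Other frequency lattices are covered as well, since a linear change of variables turns $Y\times A\Z^d$ into $A^{\mathsf T}Y\times\Z^d$.

\subsection{A criterion for smooth windows}

For $d\ge2$ and $Y=\frac1d\Z\times\Z^{d-1}$, no continuous compactly supported window generates a frame \cite{DLT}. This set is concentrated on finitely many classes modulo $\Z^d$. The next definition quantifies such concentration.

\begin{definition}
A finite Borel measure $\mu$ on $\T^d$ \emph{dominates} $Y\subset\R^d$ if
\[
D^+\big(\{y\in Y:\ y\bmod\Z^d\in F\}\big)\le\mu(F)\quad\text{for every closed }F\subset\T^d.
\]
We put $a(\mu)=\sup_{\tau\in\T^d}\mu(\{\tau\})$. We call $Y$ \emph{diffuse} if it is dominated by a measure with $a(\mu)=0$.
\end{definition}

\begin{thm}[Existence of a smooth window]\label{thm:smooth}
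Let $Y\subset\R^d$ be separated and dominated by $\mu$.
\begin{enumerate}[(i)]
\item If $D^-(Y)>1+d\,a(\mu)$, then $\G(g,Y)$ is a frame for some non-negative $g\in C_c^\infty(\R^d)$.
\item If $D^+(Y)<1-d\,a(\mu)$, then $\G(g,Y)$ is a Riesz sequence for some non-negative $g\in C_c^\infty(\R^d)$.
\end{enumerate}
\end{thm}

The set $\frac1d\Z\times\Z^{d-1}$ has density $d$ and is dominated by a measure with $a(\mu)=1$. Hence, for $d\ge2$, the coefficient $d$ in (i) cannot be replaced by any number below $d-1$.

\subsection{One window for all sets in the plane}

Identify $\R^2$ with $\C$ and let $\sigma$ be the Weierstrass $\sigma$-function of $\Z+i\Z$. Define
\begin{equation}\label{eq:psi}
\begin{gathered}
\vartheta(z)=\lim_{h\downarrow0}\frac{\overline{\sigma(z+h)}}{|\sigma(z+h)|},\qquad
G(z)=2^{1/4}\int_0^1e^{2\pi uz-\pi u^2-\pi z^2/2}\,du,\\
\psi_*(z)=\vartheta(z)\,G(z)\,e^{-\pi|z|^2/2}.
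\end{gathered}
\end{equation}
The limit exists everywhere because the zeros of $\sigma$ are simple. The function $\psi_*$ is bounded, square-integrable, and smooth outside $\Z^2$.

\begin{thm}[A universal bivariate window]\label{thm:plane}
Let $g_*(z)=\overline{\psi_*(-z)}$ and let $Y\subset\R^2$ be separated. Then $\G(g_*,Y)$ is a frame for $L^2(\R^2)$ if and only if $D^-(Y)>1$. It is a Riesz sequence if and only if $D^+(Y)<1$.
\end{thm}

\subsection{Examples and consequences}\label{sec:examples}

Subsets, translates, and finite unions of diffuse sets are diffuse. The following proposition supplies the basic examples.

\begin{prop}\label{prop:model}
Let $d'\ge0$, let $\Gamma\subset\R^d\times\R^{d'}$ be a lattice that projects injectively to $\R^d$, and let $W\subset\R^{d'}$ be compact. If $\Gamma\cap(\Z^d\times\{0\})$ has rank less than $d$, then $\{y:(y,u)\in\Gamma\text{ for some }u\in W\}$ is diffuse.
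\end{prop}

For $d'=0$ these are the lattices not contained in $\mathbb Q^d$. For $d'>0$ they include all aperiodic cut-and-project sets with a Euclidean internal space.

\begin{cor}[Diffuse sets]\label{cor:diffuse}
Let $Y$ be separated and diffuse, for instance any separated subset of a set in Proposition \ref{prop:model}. Then $Y\times\Z^d$ carries a Gabor frame with window in $C_c^\infty(\R^d)$ if and only if $D^-(Y)>1$. It carries a Riesz sequence with such a window if and only if $D^+(Y)<1$.
\end{cor}

Next, let $V(\psi)=\{\sum_kc_k\psi(\cdot-k):c\in\ell^2(\Z^d)\}$. A set $Y$ is \emph{sampling} for $V(\psi)$ if $\sum_{y\in Y}|h(y)|^2\asymp\|h\|^2$ on $V(\psi)$. It is \emph{interpolating} if restriction maps $V(\psi)$ onto $\ell^2(Y)$.

\begin{cor}[Shift-invariant spaces]\label{cor:sis}
\leavevmode
\begin{enumerate}[(i)]
\item Every separated $Y\subset\R^d$ with $D^-(Y)>1$ is sampling for $V(\psi)$, for some compactly supported step function $\psi$ whose integer translates form a Riesz sequence.
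\item The integer translates of $\psi_*$ are orthonormal. A separated $Y\subset\R^2$ is sampling for $V(\psi_*)$ if and only if $D^-(Y)>1$, and interpolating if and only if $D^+(Y)<1$.
\end{enumerate}
\end{cor}

We now explain why overlaps cannot be avoided. Let $L=\frac12\Z\times\Z^{d-1}$. Choose $Z\subset L$ with $D^+(Z)=0$ that contains an $L$-translate of every two-point subset of $L$, and put $Y=L\setminus Z$. Then $D^-(Y)=2$. Suppose that the $\Z^d$-translates of a measurable set $E$ are essentially disjoint. For almost every $u$, the set $L\cap(u-E)$ has at most two points, so it equals one fixed set for all $u$ in a set of positive measure. Translating these $u$ by a suitable element of $L$ moves that set into $Z$. Thus $Y+E$ misses a set of positive measure, and no window supported in $E$ generates a frame.

Three questions remain open here. We do not decide the existence of square-integrable windows at density exactly $1$. We do not know whether Theorem \ref{thm:plane} has an analogue for $d\ge3$. We also do not treat sets that are irregular in both time and frequency. Note, finally, that the lower bounds we obtain in Theorems \ref{thm:exist} and \ref{thm:smooth} are extremely small.

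\section{Fibers, greedy matchings, and weighted matrices}

This section collects three tools. The first is the standard fiberization of semi-regular systems \cite{RonShen,GRS}, whose short proof is given in the appendix. For $g\in L^2(\R^d)$, put $\psi(u)=\overline{g(-u)}$ and
\begin{equation}\label{eq:At}
A_t=\big(\psi(y-t-k)\big)_{y\in Y,\ k\in\Z^d},\qquad t\in[0,1)^d.
\end{equation}

\begin{lem}\label{lem:fiber}
Suppose that the operators $A_t:\ell^2(\Z^d)\to\ell^2(Y)$ are uniformly bounded. Then $\G(g,Y)$ is a frame if and only if there is $\gamma>0$ such that, for almost every $t$, we have $\|A_tc\|\ge\gamma\|c\|$ for all $c$. It is a Riesz sequence if and only if the same holds for $A_t^*$. In either case $\gamma^2$ and $\sup_t\|A_t\|^2$ are bounds for the system.
\end{lem}

If $\psi$ is bounded and compactly supported and $Y$ is $s$-separated, then every row and column of $A_t$ has a bounded number of non-zero entries. In that case $\|A_t\|$ is bounded in terms of $\psi$ and $s$ alone.

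Now let $S$ and $T$ be countable sets, whose elements we call \emph{columns} and \emph{rows}. A set $E\subset T\times S$ is a \emph{matching} if no two of its pairs share a row or a column.

\begin{definition}
The \emph{greedy selection} for matchings $E_1,E_2,\dots$ proceeds as follows. Initially all rows and columns are \emph{free}. At step $i$, we select every pair of $E_i$ whose row and column are both free. The rows and columns of these pairs then cease to be free.
\end{definition}

Fix an enumeration $v_1,v_2,\dots$ of $\Z^d$ with $|v_i|_\infty$ non-decreasing. The next proposition holds for every such enumeration, and in particular for $-v_1,-v_2,\dots$.

\begin{prop}[Bounded range]\label{prop:range}
For $\delta>0$ and $R_0\in\N$ there is $N=N(d,\delta,R_0)$ with the following property. Let $S,T\subset\Z^d$ satisfy
\begin{equation}\label{eq:surplus}
\#(T\cap Q)\ge\#(S\cap Q)+\delta\,\#Q
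\end{equation}
for every discrete cube $Q$ of side at least $R_0$. Then the greedy selection for $E_i=\{(z,x)\in T\times S:z-x=v_i\}$ leaves no free column after $N$ steps.
\end{prop}

\begin{proof}
Choose an integer $K\ge2$ with $(1+1/K)^d\le1+\delta/2$, and put $r_k=K^kR_0$. Let $S_k$ and $T_k$ be the sets of free columns and rows after all steps with $|v_i|_\infty\le r_k$. The pairs selected up to then have length at most $r_k$. Moreover, every point of $S_k$ is at distance greater than $r_k$ from every point of $T_k$.

Let $k\ge1$ and $x\in\Z^d$. Each row in $B(x,r_k)$ that is not in $T_{k-1}$ is paired with a column in $B(x,r_k+r_{k-1})$. As $S\subset\Z^d$, condition \eqref{eq:surplus} gives
\begin{align}
\#\big(T_{k-1}\cap B(x,r_k)\big)
&\ge\#\big(T\cap B(x,r_k)\big)-\#\big(S\cap B(x,r_k+r_{k-1})\big)\notag\\
&\ge\big(\delta-(1+1/K)^d+1\big)\,\#B(0,r_k)\ \ge\ \tfrac\delta2\,\#B(0,r_k).\label{eq:free}
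\end{align}
If $x\in S_k$, none of the rows counted in \eqref{eq:free} belongs to $T_k$. They are therefore paired with distinct columns of $Z_k=S_{k-1}\setminus S_k$, all lying in $B(x,2r_k)$. With $\kappa=2^{-d-1}\delta$ we obtain
\begin{equation}\label{eq:porous}
\#\big(Z_k\cap B(x,2r_k)\big)\ge\kappa\,\#B(0,2r_k),\qquad x\in S_k.
\end{equation}

Suppose that $x_0\in S_n$ for some $n\ge1$. Define $\rho_n=0$ and $\rho_{k-1}=\rho_k+2r_k$, and let $m_k=\#(S_k\cap B(x_0,\rho_k))$. Count the pairs $(x,x')$ with $x\in S_k\cap B(x_0,\rho_k)$, $x'\in Z_k$, and $|x-x'|_\infty\le2r_k$. By \eqref{eq:porous} there are at least $\kappa m_k\,\#B(0,2r_k)$ of them. Each $x'$ lies in $B(x_0,\rho_{k-1})$ and occurs at most $\#B(0,2r_k)$ times. Hence $\#(Z_k\cap B(x_0,\rho_{k-1}))\ge\kappa m_k$, and so
\[
m_{k-1}\ge(1+\kappa)m_k,\qquad1\le k\le n.
\]
By \eqref{eq:porous} we also have $m_{n-1}\ge\kappa\,\#B(0,2r_n)$. On the other hand, $\rho_0\le4r_n$ gives $m_0\le2^d\,\#B(0,2r_n)$. Therefore $\kappa(1+\kappa)^{n-1}\le2^d$. For the least $n$ violating this inequality, $S_n$ is empty, and we can take $N=\#B(0,r_n)$.
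\end{proof}

The third tool turns a successful greedy selection into a lower bound. For $N\in\N$, define
\begin{equation}\label{eq:weights}
\beta=\frac1{2N},\qquad w_i=\beta^{\,2^N-2^{N-i+1}},\quad1\le i\le N+1.
\end{equation}

\begin{prop}[Dominant weights]\label{prop:weights}
Let $E_1,\dots,E_N\subset T\times S$ be matchings whose greedy selection leaves no free column. Let $P_i$ be a matrix supported in $E_i$ whose entries have modulus at most $1$, with equality at the pairs selected at step $i$. Then $A=\sum_{i=1}^Nw_iP_i$ satisfies
\[
\|Ac\|\ge\tfrac12\beta^{\,2^N}\|c\|,\qquad c\in\ell^2(S).
\]
\end{prop}

\begin{proof}
Put $p_j=\beta^{\,2^{N-j}-1}$ for $1\le j\le N$. The $w_j$ decrease, the $p_j$ increase to $p_N=1$, and
\begin{equation}\label{eq:ident}
\beta w_jp_j=w_{j+1}\quad(1\le j\le N),\qquad w_ip_{i-1}=w_{N+1}\quad(2\le i\le N).
\end{equation}
For a column $x$, let $j(x)$ be the step at which it is selected and $z(x)$ the row paired with it. Write $c_x=p_{j(x)}u_x$, so that $\|u\|\ge\|c\|$. Let $x_i$ be the column with $(z(x),x_i)\in E_i$, if there is one. With $j=j(x)$, we have
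\begin{equation}\label{eq:row}
\frac{|(Ac)_{z(x)}|}{w_jp_j}\ge|u_x|-\sum_{i\ne j}\frac{w_i\,p_{j(x_i)}}{w_jp_j}\,|u_{x_i}|,
\end{equation}
where the sum runs over those $i$ for which $x_i$ exists.

We claim that every coefficient in this sum is at most $\beta$. If $i>j$, then $w_ip_{j(x_i)}\le w_i\le w_{j+1}$. If $i<j$, then the row $z(x)$ was free at step $i$, and yet $(z(x),x_i)$ was not selected. So the column $x_i$ had been selected before, that is, $j(x_i)\le i-1$. Thus $w_ip_{j(x_i)}\le w_ip_{i-1}=w_{N+1}\le w_{j+1}$. In both cases the claim follows from \eqref{eq:ident}.

For fixed $i$, the map $x\mapsto x_i$ is injective on its domain. The sum in \eqref{eq:row} therefore has $\ell^2$-norm at most $N\beta\|u\|=\|u\|/2$ as a function of $x$. Since the rows $z(x)$ are distinct and $w_jp_j\ge\beta^{2^N}$, the result follows.
\end{proof}

\section{Proof of Theorem \ref{thm:exist}}

Fix an integer $M\ge1/s$ and put $n(u)=\lfloor Mu\rfloor$. The map $n$ is injective on $s$-separated sets, and $n(u-k)=n(u)-Mk$ for $k\in\Z^d$. For a number $N$ to be chosen, define
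\[
\psi(u)=\begin{cases}w_i,&\text{if }n(u)=v_i\text{ with }i\le N,\\0,&\text{otherwise,}\end{cases}\qquad g(u)=\psi(-u),
\]
with the weights \eqref{eq:weights}. Let $Y\in\LL$ and $t\in[0,1)^d$. Label the row $y$ of $A_t$ by $n(y-t)$ and the column $k$ by $Mk$. Then $A_t=\sum_{i\le N}w_iP_i$, where $P_i$ is the indicator matrix of
\[
E_i=\{(z,x)\in n(Y-t)\times M\Z^d:\ z-x=v_i\}.
\]
If $Q$ is a discrete cube of side $R\ge M$, then $\#(n(Y-t)\cap Q)$ is the number of points of $Y$ in a cube of side $R/M$, while
\begin{equation}\label{eq:count}
(R/M-1)^d\le\#(M\Z^d\cap Q)\le(R/M+1)^d.
\end{equation}

(i) As $D^-(\LL)>1$, the sets $S=M\Z^d$ and $T=n(Y-t)$ satisfy \eqref{eq:surplus} with $\delta$ and $R_0$ independent of $Y$ and $t$. Take $N$ from Proposition \ref{prop:range}. Proposition \ref{prop:weights} bounds $A_t$ from below, uniformly in $Y$ and $t$, and Lemma \ref{lem:fiber} gives the assertion.

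(ii) Now $S=n(Y-t)$ and $T=M\Z^d$ satisfy \eqref{eq:surplus}, again uniformly. Take $N$ from Proposition \ref{prop:range} for the enumeration $-v_1,-v_2,\dots$. Proposition \ref{prop:weights} then applies to $A_t^*=\sum_iw_iP_i^*$, and Lemma \ref{lem:fiber} completes the proof. \hfill$\square$

\section{Proof of Theorem \ref{thm:smooth}}

The window above jumps on the hyperplanes $Mu_m\in\Z$. We replace them by curved walls, no translate of which comes close to many points of $Y$. Part (ii) requires $d+1$ systems of such walls. They are provided by the following lemma, which is proved in the appendix.

\begin{lem}\label{lem:walls}
Let $M\in\N$ and $\varepsilon>0$, and let $Y$ be separated and dominated by $\mu$. There are $\eta\in(0,1/2)$ and smooth functions $\Phi_{j,m}:\R^d\to\R$, for $0\le j\le d$ and $1\le m\le d$, such that $\Phi_{j,m}(u)-Mu_m$ is $\Z^d$-periodic and of modulus less than $1$, and such that
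\[
b(u)=\#\{(j,m):\dist(\Phi_{j,m}(u),\Z)\le\eta\}
\]
has the following properties.
\begin{enumerate}[(a)]
\item We have $b(u)\le d$ for all $u$.
\item There is $R_1$ such that $\sum_{y\in Y\cap Q}b(y-t)\le(d\,a(\mu)+\varepsilon)R^d$ for all $t\in\R^d$ and all cubes $Q$ of side $R\ge R_1$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $Y$ be $s$-separated and fix an integer $M\ge4/s$. Choose $\varepsilon>0$ so small that the hypothesis of the part under consideration still holds with $d\,a(\mu)+\varepsilon$ in place of $d\,a(\mu)$, and apply Lemma \ref{lem:walls}. Put
\[
n_j(u)=\big(\lfloor\Phi_{j,1}(u)\rfloor,\dots,\lfloor\Phi_{j,d}(u)\rfloor\big).
\]
Then $n_j(u-k)=n_j(u)-Mk$ for $k\in\Z^d$, and
\begin{equation}\label{eq:close}
|n_j(u)-Mu|_\infty<2.
\end{equation}
In particular, $n_j$ is injective on $Y-t$ for every $t$.

Let $\theta:\R\to[0,1]$ be smooth and $1$-periodic, equal to $0$ near $\Z$ and to $1$ at distance greater than $\eta$ from $\Z$. The functions $\chi_j=\prod_m\theta\circ\Phi_{j,m}$ are smooth and $\Z^d$-periodic, and $n_j$ is locally constant near the support of $\chi_j$. Hence
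\[
\phi_{j,i}=\chi_j\cdot\mathbf 1_{\{n_j=v_i\}}\in C_c^\infty(\R^d).
\]
At most $b(u)$ of the numbers $\chi_0(u),\dots,\chi_d(u)$ differ from $1$. By Lemma \ref{lem:walls}(a), we may therefore define
\begin{equation}\label{eq:ell}
\ell(u)=\min\{j:\chi_j(u)=1\},\qquad\text{and then}\quad\ell(u)\le b(u).
\end{equation}

(i) Let $Y_t=\{y\in Y:\ell(y-t)=0\}$. By \eqref{eq:ell} and Lemma \ref{lem:walls}(b),
\[
D^-(\{Y_t:t\in\R^d\})\ge D^-(Y)-d\,a(\mu)-\varepsilon>1.
\]
Together with \eqref{eq:count} and \eqref{eq:close}, this shows that $S=M\Z^d$ and $T=n_0(Y_t-t)$ satisfy \eqref{eq:surplus} uniformly in $t$. Take $N$ from Proposition \ref{prop:range}, and put $\psi=\sum_{i\le N}w_i\phi_{0,i}$ and $g(u)=\psi(-u)$. For $y\in Y_t$, the entry $\psi(y-t-k)$ equals $w_i$ if $n_0(y-t)-Mk=v_i$ with $i\le N$, and equals $0$ otherwise. By Proposition \ref{prop:weights}, the submatrix of $A_t$ formed by these rows is bounded below, uniformly in $t$. So is $A_t$, and Lemma \ref{lem:fiber} applies.

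(ii) The points near the walls now index columns of $A_t^*$ and cannot be discarded. Instead we give each of them several unknowns. Fix $t$, write $\ell_y=\ell(y-t)$, and take as columns and rows
\[
S=\{(y,j):y\in Y,\ 0\le j\le\ell_y\},\qquad T=M\Z^d.
\]
For $0\le j\le d$ and $i\ge1$, consider the matching
\[
E_{j,i}=\Big\{\big(Mk,\,(y,\min\{j,\ell_y\})\big):\ y\in Y,\ k\in\Z^d,\ n_j(y-t)-Mk=v_i\Big\}.
\]
We run the greedy selection in $d+1$ consecutive blocks, where block $j$ consists of $E_{j,1},\dots,E_{j,N_j}$. We claim that $N_0,\dots,N_d$ can be chosen independently of $t$ so that block $j$ selects all columns of the form $(y,j)$.

Suppose that this has been done for the blocks before $j$, and that they use only vectors with $|v_i|_\infty\le r$. In block $j$, the pairs with $\ell_y<j$ have no free column and are never selected. The columns $(y,j)$ are all free when the block begins. So block $j$ is the greedy selection of Proposition \ref{prop:range}, for the enumeration $-v_1,-v_2,\dots$, between
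\[
S^{(j)}=\{n_j(y-t):\ell_y\ge j\}
\]
and the set $T^{(j)}$ of rows that are still free.

Let $Q$ be a discrete cube of side $R$. Each row in $Q\setminus T^{(j)}$ is paired with a column $(y,j')$ such that $j'<j$ and $n_{j'}(y-t)$ is within distance $r$ of $Q$. By \eqref{eq:close} and \eqref{eq:ell}, there is a cube $Q'$ of side $(R+2r+4)/M$ with
\[
\#(T^{(j)}\cap Q)-\#(S^{(j)}\cap Q)\ge\#(M\Z^d\cap Q)-\sum_{y\in Y\cap Q'}\big(1+b(y-t)\big).
\]
By \eqref{eq:count} and Lemma \ref{lem:walls}(b), the right-hand side is at least
\[
\big(1-D^+(Y)-d\,a(\mu)-\varepsilon-o(1)\big)(R/M)^d\qquad\text{as }R\to\infty,
\]
uniformly in $t$ and in the position of $Q$. Thus \eqref{eq:surplus} holds uniformly in $t$, and Proposition \ref{prop:range} provides $N_j$. This proves the claim.

Let $N=N_0+\dots+N_d$, and assign the weights \eqref{eq:weights} to the steps in the order in which they are run. Write $w_{j,i}$ for the weight of $E_{j,i}$, and put
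\[
\psi=\sum_{j=0}^d\sum_{i=1}^{N_j}w_{j,i}\,\phi_{j,i},\qquad g(u)=\psi(-u).
\]
For $c\in\ell^2(Y)$, define $\tilde c\in\ell^2(S)$ by $\tilde c_{(y,j)}=\chi_j(y-t)c_y$. Then $\tilde c_{(y,\ell_y)}=c_y$, so $\|\tilde c\|\ge\|c\|$. Moreover,
\[
(A_t^*c)_k=\sum_{j,i}w_{j,i}\sum_{y:\,n_j(y-t)-Mk=v_i}\chi_j(y-t)\,c_y=\Big(\sum_{j,i}w_{j,i}P_{j,i}\,\tilde c\Big)_{Mk}.
\]
Here $P_{j,i}$ is supported in $E_{j,i}$, and its entry for $y$ is $1$ if $j\le\ell_y$ and $\chi_j(y-t)$ if $j>\ell_y$. All selected pairs are of the first kind. Proposition \ref{prop:weights} now bounds $A_t^*$ from below, uniformly in $t$, and Lemma \ref{lem:fiber} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:plane}}

Let $\mathcal F$ be the Bargmann-Fock space of entire functions with $\|F\|^2=\int_\C|F(z)|^2e^{-\pi|z|^2}dz<\infty$, where $dz$ is area measure. For $Y\subset\C$, define $\mathcal R_YF=(F(y)e^{-\pi|y|^2/2})_{y\in Y}$. We use the following result.

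\begin{thm}[\cite{Lyu,Seip,SW}]\label{thm:seip}
Let $Y\subset\C$ be separated. Then $\mathcal R_Y:\mathcal F\to\ell^2(Y)$ is bounded. It is bounded below if and only if $D^-(Y)>1$, and surjective if and only if $D^+(Y)<1$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
The Weyl shifts $(W_aF)(z)=e^{\pi\bar az-\pi|a|^2/2}F(z-a)$ are unitary on $\mathcal F$. The Bargmann transform is a unitary map from $L^2(\R)$ onto $\mathcal F$ that carries $\pi(x,\xi)$ to a unimodular multiple of $W_{x-i\xi}$ \cite[\S3.4]{Gro}. It maps $\mathbf 1_{[0,1)}$ to the function $G$ in \eqref{eq:psi}. Since $\{\pi(m,n)\mathbf 1_{[0,1)}\}_{m,n\in\Z}$ is an orthonormal basis of $L^2(\R)$, the family $\{W_\omega G\}_{\omega\in\Z+i\Z}$ is an orthonormal basis of $\mathcal F$.

Define an isometry $J:\mathcal F\to L^2(\R^2)$ by $(JF)(z)=\vartheta(z)F(z)e^{-\pi|z|^2/2}$, so that $\psi_*=JG$. For $\omega\in\Z+i\Z$, the quasi-periodicity of $\sigma$ \cite[Ch.~1]{Zhu} reads
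\[
\sigma(z-\omega)=\epsilon_\omega\,\sigma(z)\,e^{-\pi\bar\omega z+\pi|\omega|^2/2},\qquad\epsilon_\omega\in\{1,-1\}.
\]
It follows that $\vartheta(z-\omega)=\epsilon_\omega\vartheta(z)e^{i\pi\operatorname{Im}(\bar\omega z)}$ for every $z$. We also have
\[
e^{-\pi|z-\omega|^2/2}=e^{-\pi|z|^2/2}\,e^{\pi\operatorname{Re}(\bar\omega z)-\pi|\omega|^2/2}.
\]
Multiplying these identities yields $(JF)(z-\omega)=\epsilon_\omega(JW_\omega F)(z)$. Consequently,
\begin{equation}\label{eq:J}
\sum_\omega c_\omega\psi_*(z-\omega)=(JUc)(z),\qquad\text{where}\quad Uc=\sum_\omega\epsilon_\omega c_\omega W_\omega G.
\end{equation}
The map $U:\ell^2(\Z^2)\to\mathcal F$ is unitary. The identity \eqref{eq:J} holds at every point, as convergence in $\mathcal F$ implies pointwise convergence.

For $F\in\mathcal F$, the number $(JF)(y-t)$ equals $(W_tF)(y)e^{-\pi|y|^2/2}$ times a unimodular factor that does not depend on $F$. By \eqref{eq:J}, the matrices \eqref{eq:At} for the window $g_*$ therefore factor as
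\[
A_t=D_t\,\mathcal R_Y\,W_t\,U,
\]
with $D_t$ diagonal and unitary. Thus $A_t$ has the same upper and lower bounds as $\mathcal R_Y$, and $A_t^*$ the same as $\mathcal R_Y^*$. The operator $\mathcal R_Y^*$ is bounded below exactly when $\mathcal R_Y$ is surjective. The theorem now follows from Lemma \ref{lem:fiber} and Theorem \ref{thm:seip}.
\end{proof}

\section{Proofs of Proposition \ref{prop:model} and Corollaries \ref{cor:diffuse} and \ref{cor:sis}}

\begin{proof}[Proof of Proposition \ref{prop:model}]
We use the density formula for model sets \cite{Schl,Moody}. Let $H$ be a second countable locally compact abelian group, and let $\Gamma'\subset\R^d\times H$ be a lattice that projects injectively to $\R^d$ and densely to $H$. Then, for a suitable Haar measure $m_H$, the set
\[
Y(K)=\{y:(y,h)\in\Gamma'\text{ for some }h\in K\}
\]
satisfies $D^\pm(Y(K))=m_H(K)$ whenever $K$ is relatively compact with null boundary. By approximation from outside, $D^+(Y(K))\le m_H(K)$ for every compact $K$.

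Let $H$ be the closure of $\{(u,\,y\bmod\Z^d):(y,u)\in\Gamma\}$ in $\R^{d'}\times\T^d$, and let
\[
\Gamma'=\{(y,(u,\,y\bmod\Z^d)):(y,u)\in\Gamma\}.
\]
This is a lattice of the above kind. Hence $\mu(F)=m_H(H\cap(W\times F))$ dominates the set in the proposition.

Suppose that $\mu$ has an atom. Then the closed subgroup $H_0=H\cap(\R^{d'}\times\{0\})$ has positive measure, and so it is open in $H$. Choose a relatively compact neighborhood $K\subset H_0$ of $0$ with null boundary. The set $Y(K)$ lies in $\Z^d$ and has positive lower density, so it is relatively dense. The points $(y,u)\in\Gamma$ with $y\in\Z^d$ thus form the graph of a linear map on a subgroup of $\Z^d$ of rank $d$. This map is bounded on $Y(K)$ and therefore vanishes. Then $\Gamma\cap(\Z^d\times\{0\})$ has rank $d$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:diffuse}]
Sufficiency is Theorem \ref{thm:smooth} with $a(\mu)=0$. For necessity we use \cite[Cor.~1.2]{GOR}: for a window in the Feichtinger algebra, which contains $C_c^\infty(\R^d)$, a frame over $\Lambda$ requires $D^-(\Lambda)>1$ and a Riesz sequence requires $D^+(\Lambda)<1$.
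\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sis}]
(i) Take $\psi$ from the proof of Theorem \ref{thm:exist}(i), and let $h=\sum_kc_k\psi(\cdot-k)$. That proof shows that $\sum_{y\in Y}|h(y-t)|^2=\|A_tc\|^2\asymp\|c\|^2$ for every $t\in[0,1)^d$. The cubes $y-[0,1)^d$ have bounded overlap, so integration over $t$ gives $\|c\|\le C\|h\|$. The reverse inequality holds because $\psi$ is bounded and compactly supported. Taking $t=0$ shows that $Y$ is sampling.

(ii) By \eqref{eq:J}, the translates of $\psi_*$ form an orthonormal basis of $V(\psi_*)=J\mathcal F$. As $|\vartheta|=1$ everywhere, the assertions follow from Theorem \ref{thm:seip}.
\end{proof}

\section*{Appendix: proofs of auxiliary results}

\begin{proof}[Proof of Lemma \ref{lem:fiber}]
Let $f_t=(f(t+k))_{k\in\Z^d}$. The map $f\mapsto(f_t)_t$ is unitary from $L^2(\R^d)$ onto $L^2([0,1)^d;\ell^2(\Z^d))$. Periodizing the integrable function $f\,\overline{g(\cdot-y)}$ gives
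\[
\langle f,\pi(y,k)g\rangle=\int_{[0,1)^d}(A_tf_t)_y\,e^{-2\pi ik\cdot t}\,dt.
\]
Taking Fourier coefficients is unitary from $L^2([0,1)^d;\ell^2(Y))$ onto $\ell^2(Y\times\Z^d)$. So, up to unitary maps, the analysis operator of $\G(g,Y)$ is multiplication by $A_t$, and the synthesis operator is multiplication by $A_t^*$. Such an operator is bounded below by $\gamma$ if almost all its fibers are. The converse follows by testing on $c\,\mathbf 1_E$, with $E$ measurable and $c$ in a countable dense set.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:walls}]
Let $\mathcal T$ be the space of real trigonometric polynomials on $\T^d$ of degree at most $d$ in each variable. It interpolates arbitrary values at any $d+1$ or fewer distinct points. Indeed, $q(u)=\sum_m\sin^2(\pi u_m)$ vanishes only at $0\in\T^d$, and products of at most $d$ translates of $q$ belong to $\mathcal T$.

Let $I=\{0,\dots,d\}\times\{1,\dots,d\}$. For $P\in\mathcal T^I$ and $\alpha=(j,m)\in I$, put $\Phi_\alpha(u)=Mu_m+P_\alpha(u)$. The distance from $\Phi_\alpha(u)$ to $\Z$ depends only on $u\bmod\Z^d$. For $t\in\T^d$ and $\eta\ge0$, consider the closed set
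\[
F_t^\eta=\{(\alpha,\tau)\in I\times\T^d:\ \dist(\Phi_\alpha(\tau-t),\Z)\le\eta\}.
\]
Call a tuple of $d+1$ distinct points of $I\times\T^d$ \emph{bad for $P$} if all its points lie in $F_t^0$ for one $t$.

\textit{Step 1: A fixed tuple is bad only for a null set of $P$.} Denote its points by $(\alpha_r,\tau_r)$, $0\le r\le d$, and lift the $\tau_r$ to $\R^d$. By the interpolation property, the map
\[
\mathcal T^I\times\R^d\to\R^{d+1},\qquad(P,t)\mapsto\big(\Phi_{\alpha_r}(\tau_r-t)\big)_{r=0}^d,
\]
has surjective derivative with respect to $P$. The preimage of $\Z^{d+1}$ is therefore a submanifold of dimension $\dim\mathcal T^I-1$. Its projection to $\mathcal T^I$ has Lebesgue measure zero.

\textit{Step 2: Choice of $P$.} Let $\nu$ be the product of counting measure on $I$ with $\mu$. Being bad is a Borel condition on $P$ and the tuple, because $t$ ranges over a compact set. By Step 1 and Fubini's theorem, we can choose $P$ with $\sup|P_\alpha|<1$ for all $\alpha$ such that the bad tuples form a $\nu^{\otimes(d+1)}$-null set. We can also require that none of the finitely many tuples with $\tau_0=\dots=\tau_d=0$ is bad. The latter means that at most $d$ of the $\Phi_\alpha$ are integers at any point. By compactness of $\T^d$, property (a) then holds for all sufficiently small $\eta$.

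\textit{Step 3: The mass of the walls.} Write $a=a(\mu)$ and $\lambda=\nu(F_t^0)$. Every point has $\nu$-measure at most $a$. If $\lambda>da$, the tuples of distinct points of $F_t^0$ would have measure at least $\lambda(\lambda-a)\cdots(\lambda-da)>0$. All of them are bad, so this is impossible. Hence $\nu(F_t^0)\le da$ for every $t$.

If $t_n\to t$ and $\eta_n\to0$, then every point lying in infinitely many of the sets $F_{t_n}^{\eta_n}$ lies in $F_t^0$. As $\nu$ is finite, $\limsup_n\nu(F_{t_n}^{\eta_n})\le da$. By compactness we can therefore fix $\eta\in(0,1/2)$ such that (a) holds and
\[
\nu(F_t^{2\eta})\le da+\varepsilon/2\qquad\text{for all }t.
\]

\textit{Step 4: Counting.} By uniform continuity, there is a finite set $\Theta\subset\T^d$ such that every $F_t^\eta$ is contained in $F_{t'}^{2\eta}$ for some $t'\in\Theta$. For such a $t'$,
\[
\sum_{y\in Y\cap Q}b(y-t)\le\sum_{\alpha\in I}\#\{y\in Y\cap Q:\ (\alpha,\,y\bmod\Z^d)\in F_{t'}^{2\eta}\}.
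\]
Apply the domination hypothesis to the finitely many closed sets $\{\tau:(\alpha,\tau)\in F_{t'}^{2\eta}\}$, with $\alpha\in I$ and $t'\in\Theta$. It shows that the right-hand side is at most $(da+\varepsilon)R^d$ for all cubes $Q$ of sufficiently large side $R$, uniformly in $t'$. This proves (b).
\end{proof}

\end{document}
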